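\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Elimination of all strategies used in correlated equilibrium from almost all initial conditions: general dynamics and two populations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct open sets of games with a unique correlated equilibrium whose strategies are all eliminated from almost every initial condition. With one or two populations, this is done for the best-response dynamics and for every monotonic or weakly sign-preserving dynamics satisfying a regularity condition. With one population, it is also done for a class containing the Brown--von Neumann--Nash and Smith dynamics. For this class with two populations, elimination occurs from almost every initial condition in an explicit game, and from a set of measure arbitrarily close to one in open sets of games. No such result holds for all myopic adjustment dynamics.
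\end{abstract}

\section{Introduction}
Several adaptive procedures bring the empirical distribution of play to the set of correlated equilibria in every game (Hart, 2005). Evolutionary dynamics do not. Viossat (2007, 2008a) found $4\times4$ games in which they eliminate every strategy used in correlated equilibrium. The second paper covers open sets of games and many dynamics, but points out three limitations. There is a single population. Few innovative dynamics are treated. Finally, the equilibrium is strict, so it still attracts an open set of solutions. The paper asks whether these limitations can be removed.

More is known for Nash equilibrium. Viossat (2005, chapter 11) treats multi-population innovative dynamics, for open sets of initial conditions. Viossat (2014) obtains elimination from almost all initial conditions in one population, for the best-response dynamics in an open set of games and for the replicator dynamics in specific games. Those games have other correlated equilibria, and the question for correlated equilibrium is left open there.

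This article addresses the three limitations together. Say that a dynamics has \emph{property (E)} if there is a nonempty open set of games, each with a unique correlated equilibrium, in which all strategies used in this equilibrium are eliminated from almost every initial condition. We prove the following.
\begin{itemize}
\item[(a)] With one or two populations, every regular monotonic or weakly sign-preserving dynamics has property (E), and so does the best-response dynamics (propositions \ref{p:mon} and \ref{p:BR}). Nine strategies suffice.
\item[(b)] With one population, the Brown--von Neumann--Nash (BNN) dynamics, the Smith dynamics and their nonlinear hybrids have property (E). With two populations, they eliminate all strategies used in correlated equilibrium from almost every initial condition in an explicit game, and from a set of measure arbitrarily close to one in open sets of games (proposition \ref{p:comp}).
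\item[(c)] For a wider class of innovative dynamics, defined by inequalities, elimination occurs for open sets of games and of initial conditions, with one or two populations (proposition \ref{p:resp}).
\end{itemize}

Section \ref{s:games} introduces the games. Sections \ref{s:mon}, \ref{s:BR} and \ref{s:inn} treat the three kinds of dynamics. Section \ref{s:disc} shows that some myopic adjustment dynamics lack property (E), and lists what remains open. Three lemmas are proved in the appendices.

\medskip\noindent\textbf{Framework and notations.}
Two players, $p=1,2$, have $n$ pure strategies each, and $-p$ is the opponent of $p$. A game is a pair $U=(U^1,U^2)$, where $U^p_{kl}$ is the payoff of $p$ when he plays $k$ against $l$. A state is a pair $z=(x^1,x^2)$ of points of the simplex $S_n$. We write $\pi^p=U^px^{-p}$ and $\bar\pi^p=x^p\cdot\pi^p$. The single-population case is the case $U^1=U^2$, $x^1=x^2$. Open sets of games are then open among symmetric games, and ``almost every'' refers to $S_n$. With two populations, these terms refer to all bimatrix games and to $S_n\times S_n$. Lebesgue measure on states is normalized to one.

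A strategy of player $p$ is \emph{used in correlated equilibrium} if some correlated equilibrium recommends it to him with positive probability. It is \emph{eliminated} if its share in $x^p(t)$ tends to $0$.

\section{A family of games with three layers}\label{s:games}
Let $N\ge3$ be odd. Strategies are pairs $(i,s)\in\Z_N\times\{1,2,3\}$, and we call $s$ the \emph{layer}. The total weight of layer $s$ in a mixed strategy is denoted by $\xi_s$. Consider the symmetric games in which $(i,s)$ earns
\begin{equation}\label{e:game}
s\,w_{s'}A_{ij}+C_{ss'}
\end{equation}
against $(j,s')$. Here $w_1,w_2,w_3>0$, the rows and columns of $A$ sum to zero, and we assume:
\begin{itemize}
\item[(G1)] $C_{2s'}>C_{3s'}$ for all $s'$, and $C_{1s'}>C_{2s'}$ for $s'=1,2$;
\item[(G2)] $QA$ is antisymmetric for some matrix $Q$ with zero row sums and positive off-diagonal entries.
\end{itemize}
Higher layers play the game $A$ for higher stakes, at a cost. In equilibrium only the cost matters. Along the dynamics, the stakes will outweigh it.

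\begin{proposition}\label{p:CE}
The correlated equilibria of (\ref{e:game}) use only layer $1$. If $A$ has rank $N-1$, then every game close enough to (\ref{e:game}) has a unique correlated equilibrium, and it uses only layer $1$.
\end{proposition}
\begin{proof}
We combine incentive constraints, as in Nau and McCardle (1990) and Myerson (1997). Let $\mu$ be a correlated equilibrium. For $k=(i,s)$, define $v^k\in\R^N$ by $v^k_j=\sum_{s'}w_{s'}\mu(k,(j,s'))$. Deviations of player 1 within layer $s$ are unprofitable, so $(Av^k)_{i'}\le(Av^k)_i$ for all $i'$. Multiplying by $w_sQ_{ii'}$ for $i'\ne i$ and summing gives
\[
\sum\mu((i,s),(j,s'))\,w_sw_{s'}(QA)_{ij}\le0 .
\]
Player 2 gives the same inequality with $(QA)_{ji}$. By (G2) the two sums are opposite, so all the constraints used are equalities. Thus $Av^k$ is a constant vector, hence zero, and likewise for player 2. Given any recommendation, only $C$ therefore contributes to expected payoffs. By (G1), layer 3 is never recommended, and then neither is layer 2.

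If $A$ has rank $N-1$, then $\mu$ has constant rows and columns on layer 1. So $\mu=q\otimes q$, with $q$ uniform on layer 1. The set of games with a unique correlated equilibrium is open (Viossat, 2008b). In a nearby game this equilibrium is a Nash equilibrium close to $(q,q)$. It uses only layer 1, since the other layers are not best responses to $q$.
\end{proof}

We use two instances. Let $B$ be the cyclic shift, $(By)_i=y_{i+1}$, and let $\Pi$ be the matrix with all entries $1/N$.

\medskip\noindent\textbf{The game $U_\alpha$.}
Take $N=3$, $w_s=1$, $A=\Pi-B$ and $C_{ss'}=-\alpha s-\mathbf 1_{\{s=1,\,s'=3\}}$, with $\alpha>0$. Against a mixed strategy with marginals $y\in S_3$ and $\xi$, strategy $(i,s)$ earns
\begin{equation}\label{e:Ua}
s\left(\tfrac13-y_{i+1}\right)-\alpha s-\mathbf 1_{\{s=1\}}\xi_3 .
\end{equation}
This game is a limit of games satisfying (G2). Indeed, $A$ is the limit as $\varepsilon\downarrow0$ of the Rock-Paper-Scissors matrices $A_\varepsilon=A+\varepsilon(B^{-1}-\Pi)$. With $Q=B+\varepsilon B^{-1}-(1+\varepsilon)I$, the matrix $QA_\varepsilon=(1+\varepsilon+\varepsilon^2)(B-B^{-1})$ is antisymmetric of rank 2.

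\medskip\noindent\textbf{The game $\Gamma_N$.}
Let $\tau=2\pi/N$, $w_s=s$, and
\[
A_{ij}=\cos((i-j)\tau)+\tau\sin((i-j)\tau),\qquad
C_{ss'}=-\tfrac s2-15\cdot\mathbf 1_{\{\{s,s'\}=\{1,3\}\}}.
\]
Since $\tau>\tan(\tau/2)$, the number $\gamma=\tau\sin\tau-1+\cos\tau$ is positive. For $Q=B-I+\gamma(\Pi-I)$, the entry $(QA)_{ij}$ is a constant multiple of $\sin((i-j)\tau)$, so (G2) holds. Circulant matrices commute, so (G2) also holds for $A+\varepsilon Q^T(B-B^{-1})$. As $N$ is odd, $Q^T(B-B^{-1})$ is invertible on zero-sum vectors. Hence the perturbed matrix has rank $N-1$ for small $\varepsilon>0$.

\medskip
Proposition \ref{p:CE} now gives:
\begin{lemma}\label{l:open}
Every neighborhood of $U_\alpha$ or of $\Gamma_N$ contains a nonempty open set of games whose correlated equilibrium is unique and uses only layer $1$.
\end{lemma}
It remains to show that layer 1 is eliminated in the games close to $U_\alpha$ or to $\Gamma_N$.

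\section{Monotonic or weakly sign-preserving dynamics}\label{s:mon}
\subsection{Main result}
Let $n=9$ and consider a dynamics
\begin{equation}\label{e:imit}
\dot x^p_k=x^p_k\,g^p_k(z,U),\qquad \sum_kx^p_kg^p_k=0 .
\end{equation}
It is \emph{monotonic} if $g^p_k>g^p_l\Leftrightarrow\pi^p_k>\pi^p_l$ (Samuelson and Zhang, 1992). It is \emph{weakly sign-preserving} (WSP) if $\pi^p_k<\bar\pi^p\Rightarrow g^p_k<0$ (Ritzberger and Weibull, 1995).

Consider the game where the first strategy of $p$ always earns $\lambda$ and all other payoffs are zero. Let $h^p(z)$ be the derivative of $g^p_1-g^p_2$ with respect to $\lambda$ at $\lambda=0$. We call the dynamics \emph{regular} if $g$ is $C^2$ in $(z,U)$ near $U=0$, if $h^p>0$ at all states and, when there are two populations, if $h^1/h^2$ is constant.

The replicator dynamics, $g_k=\pi_k-\bar\pi$, is regular. So are the dynamics $g_k=f(\pi_k)-\sum_lx_lf(\pi_l)$ and, for odd $f$, $g_k=\sum_lx_lf(\pi_k-\pi_l)$, whenever $f$ is $C^2$ with $f'>0$. The function $f$ may differ between populations.

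\begin{proposition}\label{p:mon}
With one or two populations, every regular monotonic or WSP dynamics has property (E).
\end{proposition}

The proof uses three lemmas. The first says that all these dynamics resemble the replicator dynamics when payoffs are small. A similar fact is well known near an equilibrium (Hofbauer and Sigmund, 1998, exercise 8.1.1).

\begin{lemma}\label{l:weak}
As $\lambda\downarrow0$, $g^p_k(z,\lambda U)/\lambda$ tends to $h^p(z)(\pi^p_k-\bar\pi^p)$ in the $C^1$ norm in $z$, uniformly for bounded $U$.
\end{lemma}
\begin{proof}
Fix an interior state and omit $p$. In both cases $g(z,0)=0$: for WSP dynamics, continuity gives $g_k(z,0)\le0$ for all $k$, and $\sum x_kg_k=0$. Let $\gamma_k$ be the differential of $g_k(z,\cdot)$ at $0$. It is a linear form in $U$, and $\sum x_k\gamma_k=0$.

In the WSP case, $\gamma_k\le0$ on the half-space $\{\pi_k<\bar\pi\}$, so $\gamma_k=h_k(\pi_k-\bar\pi)$ for some number $h_k$. The identity $\sum x_k\gamma_k=0$ forces the $h_k$ to be equal. In the monotonic case we get similarly $\gamma_k-\gamma_l=h_{kl}(\pi_k-\pi_l)$, and summing around triples shows that the $h_{kl}$ are equal. Either way $\gamma_k=h(z)(\pi_k-\bar\pi)$. This extends to all states by continuity, and the lemma follows since $g$ is $C^2$.
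\end{proof}

The second lemma concerns cumulative payoffs, which link the replicator and best-response dynamics (Gaunersdorfer and Hofbauer, 1995; Hofbauer, Sorin and Viossat, 2009). In this section and the next, $|\cdot|$ is the supremum norm. A \emph{$\delta$-play} consists of measurable mixed strategies $b^p(t)\in S_9$ and Lipschitz \emph{scores} $\sigma^p(t)\in\R^9$, for $t\ge0$, such that
\begin{equation}\label{e:play}
|\dot\sigma^p-U_\alpha b^{-p}|\le\delta\ \text{ a.e.},\qquad
b^p_k\le\exp(\sigma^p_k-\max\sigma^p).
\end{equation}
Let $L=(L^1,L^2)$ be the centered scores of layer 1:
\[
L^p_i=\sigma^p_{(i,1)}-\tfrac13\textstyle\sum_j\sigma^p_{(j,1)}.
\]
Layer $s$ \emph{falls behind} if $\max\sigma^p-\max_i\sigma^p_{(i,s)}\to\infty$ for both players.

\begin{lemma}\label{l:scores}
There are $\alpha,\delta\in(0,1/10)$ and $\rho>0$ such that, for every $\delta$-play:
\begin{itemize}
\item[(i)] If $L$ is unbounded, layer $1$ falls behind.
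\item[(ii)] If $L$ is bounded, layers $2$ and $3$ fall behind and $|L(t)|\le\rho$ for large $t$. If moreover each $b^p$ uses only strategies of maximal score, then $L(t)=0$ for large $t$.
\end{itemize}
\end{lemma}

The third lemma is proved in appendix \ref{a:RPS}.
\begin{lemma}\label{l:rep}
Under the two-population replicator dynamics of the $3\times3$ game $A=\Pi-B$, the only solution that stays in a compact subset of the interior for all $t\in\R$ is the uniform rest point.
\end{lemma}

\begin{proof}[Proof of proposition \ref{p:mon}]
Fix $\alpha,\delta,\rho$ as in lemma \ref{l:scores}, and let $\kappa=h^1/h^2$. The linear isomorphism $U\mapsto\lambda(U^1,\kappa U^2)$ preserves correlated equilibria. Consider (\ref{e:imit}) in the image game, and divide the vector field by $\lambda h^1(z)$. This only changes time. By lemma \ref{l:weak}, the resulting growth rates are arbitrarily $C^1$-close to the replicator growth rates of $U_\alpha$, provided $\lambda$ is small and $U$ is close to $U_\alpha$. By lemma \ref{l:open}, it suffices to show that every such perturbed system eliminates layer 1 from almost every initial condition.

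An interior solution defines a $\delta$-play by $b^p=x^p$ and $\sigma^p_k=\ln x^p_k+\int_0^tx^p\cdot U_\alpha x^{-p}$. If $L$ is unbounded, layer 1 is eliminated. Otherwise the limit set of the solution lies in
\[
K=\{\xi^1_1=\xi^2_1=1,\ |L|\le\rho\}.
\]
This is a compact subset of the relative interior of the face of layer 1, and it does not depend on the perturbation.

Under the replicator dynamics of $U_\alpha$, the rest point $(q,q)$ is hyperbolic. Its eigenvalues are $-\alpha$ and $-2\alpha$ transversally to the face. Within the face they are $(1\pm\sqrt{-3})/6$ and, with two populations, their opposites. Hence $(q,q)$ has a neighborhood in the face in which every $C^1$-close system has just one complete solution, a hyperbolic and unstable rest point $q'$. By lemma \ref{l:rep} and compactness, for small perturbations every complete solution in $K$ lies in this neighborhood. So a solution with bounded $L$ converges to $q'$. The stable manifold of $q'$ has positive codimension, hence measure zero.
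\end{proof}

\subsection{Proof of lemma \ref{l:scores}}
Let $y^p$ and $\xi^p$ be the marginals of $b^p$, and define the \emph{gaps} $G^p_i=\max L^p-L^p_i$. We need the following fact, proved in appendix \ref{a:RPS}.

\begin{lemma}\label{l:double}
There are $T\ge1$ and $\eta\in(0,1)$ with the following property. Let $L^p$ be Lipschitz paths of zero-sum vectors of $\R^3$, and $y^p$ measurable paths in $S_3$. Suppose that $|L(0)|=1$ and that, a.e.\ on $[-T,T]$,
\[
|\dot L^p-Ay^{-p}|\le\eta,\qquad y^p\cdot G^p\le\eta\qquad(p=1,2).
\]
Then $|L(t)|>2$ for some $t\in[-T,T]$.
\end{lemma}

Set $c=1/(3T)$, $\alpha=c/400$, $\delta=\eta\alpha^2/1200$ and $\rho=4/\eta$. In a $\delta$-play, $|\dot L^p-Ay^{-p}|\le2\delta$, so $|\dot L|\le1$. Let $\bar L(t)=\max_{[0,t]}|L|$ and $X^p(t)=\int_0^t\xi^p_3$. Integrating (\ref{e:Ua}) gives
\begin{equation}\label{e:sc}
\left|\sigma^p_{(i,s)}(t)-sL^p_i(t)+\alpha st+\mathbf 1_{\{s=1\}}X^{-p}(t)\right|\le r(t):=r_0+7\delta t,
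\end{equation}
where $r_0$ depends on the initial scores. For large $t$ we have $2r(t)\le\eta\alpha^2t/80$.

\medskip\noindent\textbf{Step 1: bounding the mean gap.}
By (\ref{e:sc}), $\max\sigma^p-\sigma^p_{(i,s)}\ge G^p_i-2r$. Since $ue^{-u}\le1/e$, (\ref{e:play}) yields
\begin{equation}\label{e:gap1}
y^p\cdot G^p\le4+2r(t).
\end{equation}
Suppose now that $t$ is large and $\bar L(t)\le\alpha^2t/20$. On $[\alpha t/4,t]$, (\ref{e:sc}) gives $\sigma^p_{(i,2)}-\sigma^p_{(i,3)}\ge\alpha^2t/8$, so $X^p(t)\le\alpha t/4+1$. Using (\ref{e:sc}) again,
\begin{equation}\label{e:lag}
\sigma^p_{(i,1)}(t)-\sigma^p_{(i,s)}(t)\ge\alpha t/2\qquad(s=2,3).
\end{equation}
Layers 2 and 3 then contribute $O(te^{-\alpha t/2})$ to $y^p\cdot G^p$, and layer 1 contributes at most $3/e$. So $y^p\cdot G^p\le4$. Using (\ref{e:gap1}) when $\bar L(t)>\alpha^2t/20$, we obtain a time $t_0$ such that
\begin{equation}\label{e:gap2}
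y^p\cdot G^p\le4+\eta\bar L(t)/4\qquad(t\ge t_0).
\end{equation}

\medskip\noindent\textbf{Step 2: proof of (ii).}
Let $\ell^*=\sup|L|<\infty$. After some time $t_1$, (\ref{e:lag}) holds and $y^p\cdot G^p\le\beta$. Here $\beta=4$ in general, and $\beta=0$ if only strategies of maximal score are used. Suppose that $|L(t)|=\ell>\beta/\eta$ at a time $t\ge t_1+2T\ell^*$. Lemma \ref{l:double}, applied to $u\mapsto L(t+\ell u)/\ell$, gives a time within $T\ell$ of $t$ at which $|L|=2\ell$. This can be repeated indefinitely, because all the intervals involved lie within $2T\ell^*$ of $t$. That contradicts boundedness.

\medskip\noindent\textbf{Step 3: unbounded scores grow linearly.}
Let $L$ be unbounded and, for large $m$, let $u_m$ be the first time at which $|L|=2^m$. For this step only, continue $L$ to $t\le t_0$ by the constant $L(t_0)$, with $y^p$ uniform. Suppose that $u_{m+1}>u_m+T2^m$. Then within time $T2^m$ of $u_m$ we have $|L|\le2^{m+1}$ and, by (\ref{e:gap2}), $y^p\cdot G^p\le\eta2^m$. After rescaling by $2^m$, this contradicts lemma \ref{l:double}. Hence $u_m\le T2^m+O(1)$, and $\bar L(t)\ge ct$ for large $t$.

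\medskip\noindent\textbf{Step 4: proof of (i).}
Let $t$ be large. At some time $u\le t$ we have $|L(u)|\ge ct$, so some gap $G^p_i(u)$ is at least $ct$. On $[u-ct/4,u]$ this gap is at least $ct/2$, so $y^p_i\le1/12$ by (\ref{e:gap1}). There,
\[
\dot L^{-p}_{i-1}\ge\tfrac13-\tfrac1{12}-2\delta\ge\tfrac15,
\]
so $|L^{-p}|\ge ct/40$ at one end of the interval.

Thus \emph{each} player $p$ has $|L^p|\ge ct/40$ at some time before $t$. It follows that $\max L^p\ge|L^p|/2\ge ct/160$ on a subinterval of $[0,t]$ of length $ct/80$. On this subinterval, by (\ref{e:sc}), the best score in layer 3 exceeds all scores in the other layers by at least $\alpha t$. Hence $X^p(t)\ge ct/100=4\alpha t$ for both players. For $i$ maximizing $L^p_i(t)$, (\ref{e:sc}) now gives $\sigma^p_{(i,2)}(t)-\sigma^p_{(i,1)}(t)\ge2\alpha t$. So layer 1 falls behind.\qed

\section{Best-response dynamics}\label{s:BR}
The best-response dynamics (Gilboa and Matsui, 1991) is $\dot x^p\in BR^p(x^{-p})-x^p$, where $BR^p$ denotes the set of mixed best responses. With two populations its behavior in games of Rock-Paper-Scissors type can be very complicated (van Strien and Sparrow, 2011). Lemma \ref{l:scores} spares us a description of it.

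\begin{proposition}\label{p:BR}
With one or two populations, the best-response dynamics has property (E) in $9\times9$ games. In these games, almost every initial condition has a unique solution.
\end{proposition}
\begin{proof}
Take a game $U$ close to $U_\alpha$, with $\alpha$ as in lemma \ref{l:scores}. We may assume that no three rows of $U^p$ lie on a line, since this condition is open and dense. Put $\tilde x^p(t)=(1+t)\,x^p(\ln(1+t))$. The derivative $b^p$ of $\tilde x^p$ is a best response to $\tilde x^{-p}$. With $\sigma^p=U^p\tilde x^{-p}$, this is a $\delta$-play using only strategies of maximal score.

If $L$ is unbounded, layer 1 eventually contains no best response, and is eliminated. Otherwise $L=0$ for large $t$, so $|Ay^p|\le2\delta$ a.e. But $|Ay^p|=2/3$ when $b^p$ is pure. So it suffices to show that, from almost every initial condition, best responses are unique outside a locally finite set of times.

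Almost every initial condition has unique best responses. The path $\tilde x$ is then straight until a new best response appears. Call this \emph{switch} simple if exactly one appears. We check below that at a simple switch the path crosses the indifference hyperplane transversally, with a unique continuation. Along a given finite sequence of simple switches the flow is therefore affine and invertible. A switch that is not simple lies in one of finitely many subspaces of codimension two. Hence only a null set of initial conditions reaches one after finitely many simple switches. It remains to check transversality and to exclude accumulation of switches.

\emph{One population.} If $l$ becomes a best response while $k=(i,s)$ is played, then $U_{lk}>U_{kk}$. This is the improvement principle of Monderer and Sela (1997). By (\ref{e:Ua}), either $l=(i+1,s)$, or $l=(j,s')$ with $j\in\{i,i+1\}$ and $s'>s$. In each case $U_{ll}>U_{kl}$, which gives transversality. The layer changes at most twice. While layer $s$ is played, the best score in that layer minus its mean score increases at rate $s/3+O(\delta)$. At an accumulation point of switches all three scores of the layer would be equal, which is thus impossible.

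\emph{Two populations.} The velocity of a player's scores depends only on his opponent's strategy. So the normal velocity is the same on both sides of a simple switch, and it is nonzero since the hyperplane was reached. The crossing is therefore transversal, preserves flux, and can be traced back uniquely. Consequently the maps sending an initial state to its first, second, \dots\ switching point are injective, preserve flux and have disjoint images. The integral over initial states of the number of simple switches before time $t$ is then bounded by a constant times the flux through bounded parts of finitely many hyperplanes. So this number is finite almost everywhere.
\end{proof}

\section{Brown--von Neumann--Nash, Smith and other innovative dynamics}\label{s:inn}
We now consider dynamics $\dot x^p=V(x^p,\pi^p)$, given for every number $n$ of strategies. The field $V$ is locally Lipschitz and leaves the simplex forward invariant. A \emph{comparison dynamics} has the form
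\begin{equation}\label{e:comp}
V_k=\sum_lx_l\rho_{lk}-x_k\sum_l\rho_{kl},\qquad
\rho_{kl}=\varphi(\pi_l-\pi_k)+\psi(\pi_l-\bar\pi).
\end{equation}
Here $\varphi$ and $\psi$ vanish on $(-\infty,0]$, are nondecreasing and $C^1$ on $[0,\infty)$, and satisfy $\varphi'(0^+)+\psi'(0^+)>0$. The BNN dynamics is the case $\varphi=0$, $\psi(u)=\max(u,0)$. The dynamics of Smith (1984) is the case $\varphi(u)=\max(u,0)$, $\psi=0$.

More generally, let $R=\max\pi-\bar\pi$ be the \emph{regret}. Call a dynamics \emph{responsive} if, in suitable units of time and payoff, there are constants $\lambda_n=o(n^2)$ such that for $\pi\in[-25,25]^n$:
\begin{itemize}
\item[(R1)] $V\cdot\pi\ge R^2$;
\item[(R2)] $\|V\|_1^2\le\lambda_nV\cdot\pi$ and $\|V\|_1\le\lambda_nR$;
\item[(R3)] if every strategy in a set $D$ earns less than average and less than every strategy outside $D$, then $\sum_{k\in D}V_k\le-R\sum_{k\in D}x_k$.
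\end{itemize}
Comparison dynamics are responsive. Indeed, we may choose units so that on $(0,50]$ both $\varphi'$ and $\psi'$ are at most some $\Lambda$, and one of them is at least $1$ throughout. We keep these units from now on. We have
\[
V\cdot\pi=\sum_{k,l}x_k\,\varphi(\pi_l-\pi_k)(\pi_l-\pi_k)+\sum_l\psi(\pi_l-\bar\pi)(\pi_l-\bar\pi).
\]
The terms in which $l$ is a fixed best response give (R1). The Cauchy--Schwarz inequality and the bound $\sum_kx_k\rho_{kl}\le2\Lambda R$ give (R2), with $\lambda_n=8\Lambda n$. In (R3) nobody enters $D$, and its members switch to a best response at rate at least $R$.

\begin{proposition}\label{p:resp}
For every responsive dynamics, with one or two populations, there is a nonempty open set of games with a unique correlated equilibrium whose strategies are all eliminated from a nonempty open set of initial conditions.
\end{proposition}

\begin{proposition}\label{p:comp}
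Fix a comparison dynamics.
\begin{itemize}
\item[(i)] With one population, it has property (E).
\item[(ii)] With two populations and $N$ large, it eliminates all strategies used in correlated equilibria of $\Gamma_N$ from almost every initial condition. For every $\varepsilon>0$, there is a nonempty open set of games with a unique correlated equilibrium whose strategies are all eliminated from an open set of measure at least $1-\varepsilon$.
\end{itemize}
\end{proposition}

For large $N$, the game $\Gamma_N$ is a slight rotation of a potential game whose maximizers are spread along a circle. Perturbing such a game is an idea of Hofbauer and Swinkels (1996); see also Hofbauer and Sandholm (2011). The point here is that a rotation of order $1/N$ is large enough for (G2), yet too small to spoil the potential.

Let $|\cdot|$ now be the Euclidean norm. Attach to $k=(i,s)$ the point $a_k=s(\cos i\tau,\sin i\tau)$ of the plane, and let $m^p=\sum_kx^p_ka_k$. If $J$ is the rotation by a right angle, then in $\Gamma_N$
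\begin{equation}\label{e:pay}
\pi^p_k=a_k\cdot(I+\tau J)m^{-p}+(C\xi^{-p})_s .
\end{equation}
Let $E=\{m^1=m^2=0,\ \xi^1_1=\xi^2_1=1\}$.

\begin{lemma}\label{l:dich}
Fix a responsive dynamics. For $N$ large there is a nonempty open set of states $\Omega$ such that, for every neighborhood $O$ of $E$ and every game close enough to $\Gamma_N$:
\begin{itemize}
\item[(i)] $\Omega$ is forward invariant, and every solution either enters $\Omega$ or eventually stays in $O$;
\item[(ii)] layer $1$ is eliminated along the solutions that enter $\Omega$.
\end{itemize}
\end{lemma}
\begin{proof}
\textbf{The potential.} Let
\[
P=m^1\cdot m^2-\tfrac12\sum_ss(\xi^1_s+\xi^2_s)-15(\xi^1_1\xi^2_3+\xi^1_3\xi^2_1).
\]
In $\Gamma_N$, both $P$ and the regrets $R_1,R_2$ are functions of $(m^p,\xi^p)_{p=1,2}$. This point lies in the compact set $\mathcal K$ defined by $\xi^p\in S_3$ and $|m^p|\le\sum_ss\xi^p_s$. As $N\to\infty$, $R_p$ converges uniformly on $\mathcal K$ to
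\[
R^\infty_p=\max_s\left[s|m^{-p}|+(C\xi^{-p})_s\right]-m^1\cdot m^2-\xi^p\cdot C\xi^{-p}.
\]
This is the largest increase of $P$ obtainable by changing $(m^p,\xi^p)$ alone.

Suppose that $R^\infty_1=R^\infty_2=0$. If $m^1=m^2=0$, then (G1) gives $\xi^1_1=\xi^2_1=1$, and $P=-1$. If $m^{-p}\ne0$, then $m^p$ has the same direction and has norm $\sum_ss\xi^p_s\ge1$. So both norms are at least 1. Layer 2 is then better than layer 1 for both players, so layer 1 is absent, and then layer 3 is better than layer 2. Thus $\xi^p_3=1$, $m^1=m^2$, $|m^p|=3$ and $P=6$. These last points are therefore the maximizers of $P$ on $\mathcal K$.

At a maximizer, in the limit $N\to\infty$, layer 1 earns at most $-12.5$, the other layers earn at least $-10.5$, and the average is $7.5$. Fix $\zeta\in(0,1)$ so small that, for all large $N$, on $\{P\ge6-\zeta\}$, layer 1 earns less than $-12$, the other layers earn more than $-11$, and the average is positive. Let $\Omega=\{P>6-\zeta\}$.

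\textbf{$P$ increases outside $\Omega$.} Write $m=(m^1,m^2)$ and $\mathcal R=(R_1^2+R_2^2)^{1/2}$. We claim that $\mathcal R\ge c|m|$ outside $\Omega$ for large $N$, with $c>0$ independent of $N$. Suppose first that $|m^1|,|m^2|\le1/2$. Comparing each strategy with the best one in its own layer gives
\[
R_p\ge\left(\cos(\tau/2)-|m^p|\right)|(I+\tau J)m^{-p}|\ge|m^{-p}|/4 .
\]
On the compact set $\{P\le6-\zeta,\ \max_p|m^p|\ge1/2\}$, the sum $R_1^\infty+R_2^\infty$ is positive. The claim follows.

Let $F=\sum_p\dot x^p\cdot\pi^p$. By (R1), $F\ge\mathcal R^2\ge c^2|m|^2$ outside $\Omega$. There, by (\ref{e:pay}) and (R2),
\begin{equation}\label{e:P}
\dot P=F-\tau\sum_p\dot m^p\cdot Jm^{-p}\ge F-3\tau\sqrt{\lambda_{3N}F}\,|m|
\ge\Big(1-\frac{3\tau\sqrt{\lambda_{3N}}}{c}\Big)F\ge\frac{\mathcal R^2}2
\end{equation}
for large $N$. Fix such an $N$. Outside $\Omega$, $\mathcal R$ vanishes only on $E$. In a nearby game, (\ref{e:P}) holds up to a uniformly small error. In particular $\dot P>0$ on $\{P=6-\zeta\}$, so $\Omega$ is forward invariant.

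\textbf{End of the proof of (i).} Choose $\beta>0$ such that the closed $2\beta$-neighborhood of $E$ lies in $O\setminus\Omega$. Speeds are bounded, so there is $\gamma>0$ such that, in all games near $\Gamma_N$, crossing from distance $\beta$ to distance $2\beta$ from $E$ increases $P$ by at least $\gamma$. Let $O'$ be an open neighborhood of $E$, within distance $\beta$, on which $|P+1|<\gamma/3$. For games close enough to $\Gamma_N$, $\dot P$ has a positive lower bound outside $\Omega\cup O'$. So a solution that avoids $\Omega$ visits $O'$ at arbitrarily large times. It cannot leave $O$ between two visits, because that excursion from $O'$ would increase $P$ by at least $\gamma$.

\textbf{Proof of (ii).} In $\Omega$, (R3) gives $\dot\xi^p_1\le-R_p\xi^p_1$, where regrets now refer to the perturbed game. By proposition \ref{p:CE}, the closure of $\Omega$ contains no Nash equilibrium of $\Gamma_N$. So in nearby games $R_1+R_2$ is bounded away from zero on $\Omega$. Suppose that $\int R_p<\infty$. Then $\int\|\dot x^p\|_1<\infty$ by (R2). By (R1), the bounded function $\bar\pi^{-p}$ has derivative at least $R_{-p}^2-O(\|\dot x^p\|_1)$. So $\int R_{-p}^2<\infty$ too, a contradiction. Hence $\int R_p=\infty$ and $\xi^p_1\to0$.
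\end{proof}

The solutions that stay near $E$ are handled by the next lemma, proved in appendix \ref{a:null}.
\begin{lemma}\label{l:null}
Fix a comparison dynamics and a large $N$. There is a neighborhood $O$ of $E$ such that the initial conditions of the solutions that eventually stay in $O$ form a null set:
\begin{itemize}
\item[(i)] with one population, in every game close enough to $\Gamma_N$;
\item[(ii)] with two populations, in $\Gamma_N$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of propositions \ref{p:resp} and \ref{p:comp}]
Proposition \ref{p:resp} follows from lemmas \ref{l:open} and \ref{l:dich}. Together with lemma \ref{l:null} and proposition \ref{p:CE}, they give all of proposition \ref{p:comp} except its last sentence. For that sentence, note that in $\Gamma_N$ the initial conditions leading to $\Omega$ form an open set of full measure. Take a compact subset whose interior has measure at least $1-\varepsilon$. All its solutions are in $\Omega$ at a common time, and this remains true in nearby games. Apply lemmas \ref{l:open} and \ref{l:dich} again.
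\end{proof}

\section{Discussion}\label{s:disc}
In our games, a correlated equilibrium can be unique and robust to payoff perturbations, and yet almost no solution gives its strategies any weight in the limit. One might hope that property (E) holds for every myopic adjustment dynamics in the sense of Swinkels (1993). This is false.

\begin{proposition}
For every $n$ there is a single-population dynamics $\dot x=f(x,U)$ without property (E), such that $f$ is continuous in $(x,U)$, is Lipschitz in $x$, vanishes at symmetric Nash equilibria, and satisfies $f\cdot Ux>0$ elsewhere.
\end{proposition}
For one fixed generic game, Du (2026) proves more: following a statement of Hofbauer, every equilibrium of index $+1$ is asymptotically stable under some myopic dynamics. Here we need a single dynamics that is continuous in the game.
\begin{proof}
Take a semialgebraic selection $x^*(U)$ of a symmetric equilibrium. On an open dense set of games it is continuous, has locally constant support, and has no pure best response outside its support. Where it is completely mixed, its strategies cannot all be eliminated. Let $\mathcal G$ be the rest of this open dense set.

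For $U\in\mathcal G$, the function $\ell(x)=(x^*-x)\cdot Ux^*$ is nonnegative and not identically zero. Let $d=\min\{\operatorname{dist}(U,\mathcal G^c),\max\ell/4\}$. Let $\chi:\R\to[0,1]$ be Lipschitz, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $x\ne x^*$ put
\[
a(x,U)=\chi\Big(\frac{\ell(x)}{d\,|x-x^*|}\Big)\,\chi\Big(\frac{d}{(1+\|U\|)\,|x-x^*|}\Big),
\]
and put $a=0$ in all other cases. Define $f=a\,(x^*-x)+(1-a)f_0$, where $f_0$ is the BNN field.

Both fields vanish at $x^*$, and the gradient of $a$ is $O(1/|x-x^*|)$, so $f$ is Lipschitz in $x$. Since $f-f_0=O(d)$, $f$ is continuous at the boundary of $\mathcal G$. Where $a>0$ we have $(x^*-x)\cdot Ux\ge\ell(x)-\|U\|\,|x-x^*|^2>0$. Finally, the set where both arguments of $\chi$ are at least 2 is a truncated cone with apex $x^*$ and nonempty interior. All solutions starting in it converge to $x^*$. So elimination from almost every initial condition fails in a dense set of games.
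\end{proof}

Some questions remain open. Our regularity conditions are stronger than those of Viossat (2008a), who only needs continuity in the payoffs. In particular, we do not treat dynamics with no first-order response to payoff differences, nor two populations whose relative speed $h^1/h^2$ depends on the state. We have not proved property (E) for two-population comparison dynamics: in our open sets of games, the exceptional initial conditions are only shown to have small measure. Finally, the games of section \ref{s:inn} are large, and we have not tried to find the smallest possible size.

\appendix
\section{Proofs of lemmas \ref{l:rep} and \ref{l:double}}\label{a:RPS}
\begin{proof}[Proof of lemma \ref{l:rep}]
Write $x,y\in S_3$ for the two populations, $q$ for the uniform strategy, and $X=x-q$, $Y=y-q$. The dynamics is $\dot x_i=x_i(\sum_jx_jy_{j+1}-y_{i+1})$, and symmetrically for $y$. Direct computation gives
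\begin{gather*}
\frac d{dt}\sum_i\ln(x_iy_i)=-3X\cdot Y,\\
\frac d{dt}(X\cdot Y)=\Phi(x,y):=\sum_ix_{i+1}y_{i+1}(x_iy_{i+1}+x_{i+1}y_i-2x_iy_i).
\end{gather*}
We claim that $\Phi>0$ at every interior point other than $(q,q)$ where $X\cdot Y=0$.

When $X\cdot Y=0$ we have $\Phi=\Phi_1+\Phi_2$, where
\[
\Phi_1=\dot x\cdot y=-\sum_ix_iY_iY_{i+1},\qquad
\Phi_2=x\cdot\dot y=-\sum_iy_iX_iX_{i+1}.
\]
If $Y=0$, then $\Phi=\sum X_i^2/6>0$, and similarly if $X=0$. Suppose that $X,Y\ne0$ and $\Phi\le0$. By symmetry we may assume $\Phi_1\le0$. The function $u\mapsto\Phi(x,q+uY)$ is $u^2\Phi_1$ plus an affine function, so it is concave. It is positive at $0$ and nonpositive at $1$. Hence it is negative at the value $u>1$ where $q+uY$ reaches the boundary. By cyclic symmetry, it therefore suffices to show that $\Phi\ge0$ when $y_3=0$ and $x\cdot y=1/3$.

Let $D=2x_1y_1-x_1y_2-x_2y_1$. With $y_3=0$, the function and the constraint read
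\[
\Phi=x_1x_3y_1^2-x_2y_2D,\qquad x_3(y_1+y_2)=D+2x_2y_2 .
\]
We may assume $D>0$. Both relations are homogeneous in $x$ and in $y$, so we rescale to $x_1=y_1=1$, $y_2=a$, $x_2=b$. Then $D=2-a-b$ and
\[
(1+a)\Phi=D+2ab-ab(1+a)D .
\]
This is nonnegative if $ab(1+a)\le1$. Otherwise $b(1+a)>1/a\ge a(1-a)$. Then $(1+a)D=2+a(1-a)-b(1+a)\le2$, and it is again nonnegative. The claim is proved.

Now take a nonconstant solution that stays in a compact subset of the interior. By the claim, either $X\cdot Y>0$ on some $[t,\infty)$, or $X\cdot Y<0$ on some $(-\infty,t]$. In the corresponding direction of time, $\sum\ln(x_iy_i)$ decreases strictly. It is constant on the limit set in that direction. So $X\cdot Y$ vanishes on this invariant set, which must be $\{(q,q)\}$ by the claim. This is impossible, since $(q,q)$ maximizes $\sum\ln(x_iy_i)$.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:double}]
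Suppose the lemma fails, and take counterexamples with $T\to\infty$ and $\eta\to0$. Pass to a locally uniform limit of $L$ and a weak limit of $y$. We get a bounded path on $\R$, with $L(0)\ne0$, such that a.e.
\begin{equation}\label{e:lim}
\dot L^p_i=\tfrac13-y^{-p}_{i+1},\qquad
\operatorname{supp}y^p\subset Z^p:=\{i:G^p_i=0\}.
\end{equation}
At almost every time, the derivative of a maximum of finitely many Lipschitz functions equals that of each maximizer. So $y^{-p}_{i+1}$ takes a common value $\mu_p$ for $i\in Z^p$, and $\mu_p=\sum_iy^p_iy^{-p}_{i+1}$. With $\nu=\max L^1+\max L^2$, we obtain
\[
\dot G^p_i=y^{-p}_{i+1}-\mu_p,\qquad
\mu_1+\mu_2=1-y^1\cdot y^2,\qquad
\dot\nu=\tfrac23-\mu_1-\mu_2 .
\]

\emph{The sets $Z^1$ and $Z^2$ always meet.} When they are disjoint, $\mu_1+\mu_2=1$ and $y^1_j+y^2_j\le1$ for all $j$. So $\min_i(G^1_i+G^2_i)$ is nonincreasing while it is positive. If it were positive at one time, it would be positive at all earlier times. We would have $\dot\nu=-1/3$ at those times, contradicting boundedness.

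\emph{The function $W=\max G^1+\max G^2$ is nondecreasing.} Consider a time at which $L\ne0$. If $\mu_1=\mu_2=0$, no gap decreases. Suppose, say, that $\mu_1>0$. Then $Z^1+1\subset Z^2$. If also $\mu_2>0$, then $Z^2+1\subset Z^1$, which forces $L=0$. So $\mu_2=0$, that is, $y^1$ vanishes on $Z^2+1$. Take $i\in Z^1\cap Z^2$. Then $i,i+1\in Z^2$, so $y^1_i=1$ and $i-1\notin Z^2$. The only positive gap of player 2 is thus $G^2_{i-1}$, and it grows at rate 1. Hence $\dot W\ge1-\mu_1\ge0$.

Taking a limit of forward time shifts, we obtain a bounded solution of (\ref{e:lim}) on which $W$ is a positive constant. By the last inequality, $\mu_1+\mu_2\in\{0,1\}$ a.e. As $\nu$ is bounded, $\mu_1=\mu_2=0$ on a set of positive measure. At almost every such time, the derivatives $\dot G^p_j$ are nonnegative and sum to 1 over $j$. They vanish for $j\in Z^p$ and, since $\dot W=0$, for every $j$ maximizing $G^p_j$. So each player has three distinct gaps, and $Z^1=Z^2=\{i\}$ for some $i$. As long as $Z^1=Z^2=\{i\}$, we have $y^1_i=y^2_i=1$, so no gap decreases and $\dot G^p_{i-1}=1$. This situation therefore lasts forever, contradicting boundedness.
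\end{proof}

\section{Proof of lemma \ref{l:null}}\label{a:null}
Let $O$ be the convex set $\{|m^p|<\theta,\ \xi^p_1>1-\theta,\ p=1,2\}$, and let the game be within $\theta$ of $\Gamma_N$. The number $\theta$ is chosen last, and constants in $O(\cdot)$ may depend on $N$. Let $Z$ be the set of states whose forward orbit lies in $O$. The flow maps are bi-Lipschitz onto their images, so it suffices to show that $Z$ is null.

\medskip\noindent\textbf{Linearization.}
In $O$, up to $O(\theta)$, the three layers earn $-1/2$, $-1$ and $-33/2$, and the average is $-1/2$. So nobody moves to a higher layer, and switching rates within a layer are $O(\theta)$. Up to $O(\theta)$, agents leave layers 2 and 3 at the rates
\[
c_2=N\varphi(1/2),\qquad c_3=N\varphi(16)+N\varphi(31/2).
\]
At almost every state, $H=\partial V/\partial\pi$ exists and is the symmetric matrix given by
\[
v\cdot Hv=\sum_{k,l}x_k\varphi'(\pi_l-\pi_k)(v_l-v_k)^2+\sum_l\psi'(\pi_l-\bar\pi)(v_l-x\cdot v)^2 .
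\]
Its rows in layers 2 and 3 are $O(\theta)$. Let $M$ be the $2\times3N$ matrix with columns $a_k$, and let $S^p=MH^pM^T$. For a tangent vector $\Delta$, let $\Delta_s$ be its part in layer $s$, for both populations together. Differentiating (\ref{e:comp}) gives the variational equation
\begin{equation}\label{e:var}
\begin{aligned}
\dot\Delta_3&=-c_3\Delta_3+O(\theta|\Delta|),\\
\dot\Delta_2&=-c_2\Delta_2+O(|\Delta_3|+\theta|\Delta|),\\
\dot\Delta^p&=H^pM^T(I+\tau J)M\Delta^{-p}+O(|\Delta_2|+|\Delta_3|+\theta|\Delta|).
\end{aligned}
\end{equation}

\medskip\noindent\textbf{One population.}
Up to $O(\theta)$, the system (\ref{e:var}) is block triangular. Since $\tr(SJ)=0$, the divergence of the vector field is $\tr S-N(c_2+c_3)+O(\theta)$. If $l$ is the best response, then $\tr S\ge|a_l-m|^2\ge1/2$, using Jensen's inequality when $\varphi'\ge1$.

Choose $\gamma\in(0,N)$ with $(N-\gamma)(c_2+c_3)\le1/8$. Let $\omega$ be the measure with density $(\xi_2+\xi_3)^{-\gamma}\xi_3^{-\gamma}$. It is finite, because each layer has $N>\gamma$ strategies. In $O$,
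\[
\frac d{dt}\ln\xi_3=-c_3+O(\theta),\qquad
\frac d{dt}\ln(\xi_2+\xi_3)\le-c_2+O(\theta).
\]
So for small $\theta$ the divergence with respect to $\omega$ is at least $1/4$. By Liouville's formula, the image of $Z$ at time $t$ has measure at least $e^{t/4}\omega(Z)$. This image lies in $Z$, so $\omega(Z)=0$.

\medskip\noindent\textbf{Two populations.}
Here the game is $\Gamma_N$. Let $u$ be the unit vector in the direction of $(I+\tau J)m^{-p}$, and let $D$ be the set of strategies $l$ of layer 1 with $a_l\cdot u>1/2$. By (\ref{e:pay}), they earn more than average, and more than the other strategies of layer 1. Those others have total share at least $1/4$, because $|m^p|<\theta$. For large $N$, the set $\{a_l:l\in D\}$ has width at least $1/4$ in every direction. Hence $\sum_{l\in D}((a_l-a)\cdot v)^2\ge|v|^2/64$ for all $a,v\in\R^2$. It follows that
\[
|v|^2/256\le v\cdot S^pv\le216\Lambda N|v|^2 .
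\]
Since $\tau\sqrt N\to0$, the Cauchy--Schwarz inequality for $S^p$ gives $v\cdot S^p(I+\tau J)v\ge c|v|^2$ for large $N$, with $c=1/512$.

Consider the quadratic form
\[
\Psi(\Delta)=M\Delta^1\cdot M\Delta^2-\kappa|\Delta|^2-K_2|\Delta_2|^2-K_3|\Delta_3|^2 .
\]
Write $b=|(M\Delta^1,M\Delta^2)|$, $d=|\Delta|$ and $d_s=|\Delta_s|$. By (\ref{e:var}), for some constant $K$ independent of $\kappa,K_2,K_3,\theta$,
\begin{align*}
\dot\Psi-c\Psi\ge{}&\tfrac c2b^2+c(\kappa d^2+K_2d_2^2+K_3d_3^2)\\
&-K\left[b(d_2+d_3)+\kappa d(b+d_2+d_3)+K_2d_2d_3\right]-O(\theta)d^2 .
\end{align*}
Choose successively $\kappa$ small, $K_2$ large, $K_3$ large and $\theta$ small. The right-hand side is then nonnegative. We may also take $\kappa$ so small that $\Psi(\Delta^*)>0$ for some tangent vector $\Delta^*$ supported on layer 1.

Integrating along segments of $O$ shows that $\dot\Psi\ge c\Psi$ for the difference of two solutions in $O$. This holds first for almost every pair of states, and then for all pairs by continuity. Since $\Psi$ is bounded on such differences, $\Psi(z-z')\le0$ for all $z,z'\in Z$. So each line parallel to $\Delta^*$ meets $Z$ at most once, and $Z$ is null by Fubini's theorem.\qed

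\begin{thebibliography}{99}\small
\bibitem{} Du, S. (2026). A note on learnable Nash equilibrium. arXiv:2606.22701.
\bibitem{} Gaunersdorfer, A., Hofbauer, J. (1995). Fictitious play, Shapley polygons, and the replicator equation. \emph{Games Econ. Behav.} 11.
\bibitem{} Gilboa, I., Matsui, A. (1991). Social stability and equilibrium. \emph{Econometrica} 59.
\bibitem{} Hart, S. (2005). Adaptive heuristics. \emph{Econometrica} 73.
\bibitem{} Hofbauer, J., Sandholm, W. (2011). Survival of dominated strategies under evolutionary dynamics. \emph{Theoretical Economics} 6.
\bibitem{} Hofbauer, J., Sigmund, K. (1998). \emph{Evolutionary Games and Population Dynamics}. Cambridge University Press.
\bibitem{} Hofbauer, J., Sorin, S., Viossat, Y. (2009). Time average replicator and best-reply dynamics. \emph{Math. Oper. Res.} 34.
\bibitem{} Hofbauer, J., Swinkels, J. (1996). A universal Shapley example. Manuscript.
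\bibitem{} Monderer, D., Sela, A. (1997). Fictitious play and no-cycling conditions. Discussion paper, University of Mannheim.
\bibitem{} Myerson, R. (1997). Dual reduction and elementary games. \emph{Games Econ. Behav.} 21.
\bibitem{} Nau, R., McCardle, K. (1990). Coherent behavior in noncooperative games. \emph{J. Econ. Theory} 50.
\bibitem{} Ritzberger, K., Weibull, J. (1995). Evolutionary selection in normal-form games. \emph{Econometrica} 63.
\bibitem{} Samuelson, L., Zhang, J. (1992). Evolutionary stability in asymmetric games. \emph{J. Econ. Theory} 57.
\bibitem{} Smith, M. J. (1984). The stability of a dynamic model of traffic assignment. \emph{Transportation Science} 18.
\bibitem{} van Strien, S., Sparrow, C. (2011). Fictitious play in $3\times3$ games: chaos and dithering behaviour. \emph{Games Econ. Behav.} 73.
\bibitem{} Swinkels, J. (1993). Adjustment dynamics and rational play in games. \emph{Games Econ. Behav.} 5.
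\bibitem{} Viossat, Y. (2005). \emph{Equilibres corr\'el\'es, jeux d'\'evolution et dynamique de populations}. Ph.D. thesis, Ecole polytechnique.
\bibitem{} Viossat, Y. (2007). The replicator dynamics does not lead to correlated equilibria. \emph{Games Econ. Behav.} 59.
\bibitem{} Viossat, Y. (2008a). Evolutionary dynamics may eliminate all strategies used in correlated equilibrium. \emph{Math. Social Sci.} 56. arXiv:0902.1964.
\bibitem{} Viossat, Y. (2008b). Is having a unique equilibrium robust? \emph{J. Math. Econ.} 44. arXiv:0902.2771.
\bibitem{} Viossat, Y. (2014). Game dynamics and Nash equilibria. \emph{J. Dynamics and Games} 1. arXiv:1211.5329.
\end{thebibliography}
\end{document}
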